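\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{{|0\rangle}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[A character inequality and collapsing levels]{A character inequality for affine vertex algebras and collapsing levels of $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arakawa, van Ekeren and Moreau showed that, at admissible levels, a $W$-algebra collapses to its affine vertex subalgebra as soon as two characters are asymptotically equal. We give a short and elementary proof of this theorem. It rests on one inequality: the character of any nonzero graded module over an affine Lie algebra dominates a multiple of the character of the simple vacuum module of the same level. The inequality follows from the commutator formula and the Poincar\'e--Birkhoff--Witt theorem. The argument uses no admissibility, self-duality or complete reducibility, so the criterion holds at every level. We also simplify the proof of the companion result on finite extensions.
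\end{abstract}

\maketitle

\section{Introduction}

The operator product expansions of an affine $W$-algebra are rarely known, so its simple quotient usually has to be identified by indirect means. Characters offer one such means. This article explains why the leading asymptotic term of a character is enough to recognise a simple affine vertex algebra.

\subsection{Affine vertex algebras, $W$-algebras and collapsing levels}
Let $\g$ be a complex simple Lie algebra, $f\in\g$ a nilpotent element and $k\in\C$. We write $V^k(\g)$ for the universal affine vertex algebra, $L_k(\g)$ for its simple graded quotient, and $X_{L_k(\g)}\subset\g^*\cong\g$ for the associated variety of the latter. Drinfeld--Sokolov reduction \cite{FF,KRW} produces the $W$-algebra $\W^k(\g,f)=H^0_{DS,f}(V^k(\g))$, with simple graded quotient $\W_k(\g,f)$.

Let $\g^\natural$ be the centraliser of an $\mathfrak{sl}_2$-triple containing $f$. There is a homomorphism $V^{k^\natural}(\g^\natural)\to\W^k(\g,f)$, where the level $k^\natural$ is an invariant form on $\g^\natural$ determined by $k$ and $f$ \cite{KW04}. Following \cite{AKMPP}, one calls $k$ \emph{collapsing} if this homomorphism induces an isomorphism $L_{k^\natural}(\g^\natural)\cong\W_k(\g,f)$.

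\subsection{Asymptotic data and main results}
For a graded vector space $M$ put $\ch_M(q)=\sum_d(\dim M_d)q^d$. The normalised character of a conformal vertex algebra $W$ of central charge $c$ is $\chi_W(\tau)=q^{-c/24}\ch_W(q)$, with $q=e^{2\pi\mathrm{i}\tau}$. The notation $\tau\downarrow0$ refers to the limit along the positive imaginary axis, that is, $q\uparrow1$. Our aim is a new proof of the following result.

\begin{Th}[{\cite[Theorem 1.1]{AvEM}}]\label{Th:intro}
Let $k$ be admissible for $\g$, let $k^\natural$ be admissible for $\g^\natural$, and let $f\in X_{L_k(\g)}$. If
\[
\chi_{H^0_{DS,f}(L_k(\g))}(\tau)\sim\chi_{L_{k^\natural}(\g^\natural)}(\tau)\qquad\text{as }\tau\downarrow0,
\]
then $\W_k(\g,f)\cong L_{k^\natural}(\g^\natural)$, so that $k$ is collapsing.
\end{Th}

We deduce it from a lower bound which holds for every affine Lie algebra at every level (Proposition \ref{Pro:inequality}). If $\LL$ is the simple vacuum module and $M$ is a nonzero graded module of the same level, with lowest degree $h$, then
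\begin{equation}\label{eq:intro}
\ch_M(q)\ \ge\ \frac{q^h}{\dim M_h}\,\ch_{\LL}(q)\qquad(0<q<1).
\end{equation}
Thus no nonzero module is asymptotically negligible compared with $\LL$. Now $H^0_{DS,f}(L_k(\g))$ has $\LL=L_{k^\natural}(\g^\natural)$ as a subquotient, and by hypothesis what remains is negligible. It is therefore zero.

Admissibility plays no part in this argument, and we obtain Theorem \ref{Th:intro} for arbitrary $k$ and $k^\natural$ (Theorem \ref{Th:collapsing}).

\subsection{Earlier work}
The proof in \cite{AvEM} has four steps.
\begin{enumerate}
\item The map $V^{k^\natural}(\g^\natural)\to\W_k(\g,f)$ is shown to be conformal, using the ideals and the asymptotics of Virasoro vertex algebras.
\item It is shown to factor through $L_{k^\natural}(\g^\natural)$. This uses the self-duality of $\W_k(\g,f)$, the description of the maximal ideal in \cite{KW88}, and a result of Arakawa and Fiebig \cite{AF} on projective covers.
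\item Arakawa's theorem \cite{Ara16} decomposes $\W_k(\g,f)$ into admissible modules.
\item The Kac--Wakimoto character formula and modular transformations show that every summand has the same asymptotic growth and a positive asymptotic dimension.
\end{enumerate}
We keep from \cite{AvEM} the idea that any additional constituent must be visible in the leading asymptotic term. Inequality \eqref{eq:intro} replaces all four steps, because it applies to modules about which nothing is known. In particular, they need not be modules over $\LL$.

For rational vertex operator algebras, under suitable hypotheses, Dong, Jiao and Xu \cite{DJX} bounded quantum dimensions from below by means of modular invariance. We are not aware of an earlier statement of \eqref{eq:intro}, but its ingredients are familiar. Formula \eqref{eq:ward} below is the Ward identity on the sphere with three marked points, as in \cite{TK,FZ}. Lowering the top component of a vector to the vacuum is the usual way to exploit simplicity. Dong, Gao, Ren and Zhu \cite{DGRZ} also use it to prove a character bound, in their work on Zhu's algebra.

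Other criteria for collapsing, valid beyond admissible levels, are given in \cite{AMP,AAC}. Their hypotheses concern central charges and strong generators rather than characters.

\subsection*{Plan of the article}
In Section \ref{sec:affine} we prove \eqref{eq:intro} and the resulting isomorphism criterion. In Section \ref{sec:collapsing} we apply the criterion to $W$-algebras, which completes the proof of Theorem \ref{Th:intro}. Section \ref{sec:finite} is a supplement. It recovers the abstract form of the theorem, \cite[Theorem 3.10]{AvEM}, including its assertion on finite extensions. Only that assertion requires the representation theory of admissible levels. Statement numbers in \cite{AvEM} refer to the arXiv version.

\section{Characters of modules over affine vertex algebras}\label{sec:affine}

Let $\fa$ be a finite-dimensional complex Lie algebra with a symmetric invariant bilinear form $\kappa$, possibly degenerate. Let $\widehat\fa=\fa[t,t^{-1}]\oplus\C\mathbf 1$ be its affinisation. Writing $x_i=xt^i$, we have
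\[
[x_i,y_j]=[x,y]_{i+j}+i\,\delta_{i+j,0}\,\kappa(x,y)\mathbf 1 .
\]
The central element $\mathbf 1$ acts as the identity on all modules considered.

Let $V=V^\kappa(\fa)=\bigoplus_{d\ge0}V_d$ be the universal affine vertex algebra, with $V_0=\C\vac$. Let $N$ be its unique maximal proper graded submodule, so that $\LL=V/N$ is the simple affine vertex algebra. The series $\ch_\LL(q)$ converges for $0<q<1$, since it is dominated by $\prod_{i\ge1}(1-q^i)^{-\dim\fa}$. Other characters are allowed to take the value $+\infty$.

In this article all gradings are indexed by $\frac1r\Z_{\ge0}$ for some integer $r\ge1$, and have finite-dimensional components. A \emph{graded module} is an $\widehat\fa$-module $M=\bigoplus_dM_d$ with $x_iM_d\subset M_{d-i}$. It is a module over the vertex algebra $V$. The modes $a_{(j)}$ of a vector $a\in V_m$ map $M_d$ to $M_{d+m-j-1}$ and satisfy the commutator formula
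\begin{equation}\label{eq:commutator}
[x_i,a_{(j)}]=\sum_{s=0}^{i}\binom is(x_sa)_{(i+j-s)}\qquad(x\in\fa,\ i\ge0,\ j\in\Z).
\end{equation}

\begin{Pro}\label{Pro:inequality}
Let $M$ be a nonzero graded module, and let $h$ be its lowest degree. For every integer $n\ge0$,
\begin{equation}\label{eq:partial}
\sum_{i=0}^n\dim\LL_i\ \le\ \dim M_h\cdot\sum_{i=0}^n\dim M_{h+i}.
\end{equation}
Consequently \eqref{eq:intro} holds.
\end{Pro}

\begin{proof}
After passing to the submodule $\bigoplus_{i\in\Z_{\ge0}}M_{h+i}$ and shifting degrees, we may assume that $h=0$ and that $M$ is $\Z_{\ge0}$-graded. For $a\in V$, evaluate the vertex operator of $a$ at $z=1$:
\[
Y_a=\sum_{j\in\Z}a_{(j)}\colon\ M\longrightarrow\prod_{i\ge0}M_i .
\]
On a given vector only finitely many terms contribute to each degree, so $Y_a$ is well defined. Summing \eqref{eq:commutator} over $j$ gives $[x_i,Y_a]=\sum_s\binom isY_{x_sa}$. By binomial inversion,
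\begin{equation}\label{eq:ward}
Y_{x_sa}=[\,x(t-1)^s,\,Y_a\,]\qquad(x\in\fa,\ s\ge0).
\end{equation}

For $p\in\Z$ consider the subspace
\[
F^p=\Big\{a\in V\colon\ Y_aM_0\subset\prod_{i\ge p}M_i\Big\}.
\]
The operator $x(t-1)^s$ preserves $M_0$ and lowers degrees by at most $s$. Hence \eqref{eq:ward} shows that
\begin{equation}\label{eq:lower}
x_sF^p\subset F^{p-s}\qquad(s\ge0).
\end{equation}
Moreover $\vac\notin F^1$, because $Y_{\vac}$ is the identity and $M_0\ne0$.

Choose a complement $C_i$ to $N_i$ in each $V_i$. We claim that
\[
(C_0\oplus\dots\oplus C_n)\cap F^{n+1}=0 .
\]
Suppose that $a=a_0+\dots+a_d$ lies in this intersection, with $a_i\in C_i$, $d\le n$ and $a_d\ne0$. Since $a_d\notin N$, it generates $V$. By the Poincar\'e--Birkhoff--Witt theorem, $\vac=ua_d$ for some $u\in U(\fa[t])$ which is homogeneous of degree $d$ in $t$. This $u$ kills $a_0,\dots,a_{d-1}$ for reasons of degree. So \eqref{eq:lower} yields
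\[
\vac=ua\in F^{n+1-d}\subset F^1,
\]
a contradiction. The claim follows.

By definition $F^{n+1}$ is the kernel of a linear map $V\to\Hom_\C(M_0,M_0\oplus\dots\oplus M_n)$. The claim says that this map is injective on $C_0\oplus\dots\oplus C_n$, which proves \eqref{eq:partial}. To obtain \eqref{eq:intro}, multiply \eqref{eq:partial} by $(1-q)q^n$ and sum over $n$.
\end{proof}

\begin{Th}\label{Th:main}
Let $W$ be a nonzero graded vertex algebra, and let $\varphi\colon V\to W$ be a vertex algebra homomorphism which preserves degrees. If
\[
\liminf_{q\uparrow1}\frac{\ch_W(q)}{\ch_\LL(q)}\le1,
\]
then $\varphi$ induces an isomorphism $\LL\cong W$.
\end{Th}

\begin{proof}
The kernel of $\varphi$ is a proper graded submodule of $V$, so it lies in $N$. Thus $\varphi(V)/\varphi(N)\cong\LL$, and
\[
\ch_W=\ch_\LL+\ch_M,\qquad\text{where }\ M=\varphi(N)\oplus W/\varphi(V).
\]
If the graded module $M$ were nonzero, with lowest degree $h$, Proposition \ref{Pro:inequality} would give $\liminf\ch_W/\ch_\LL\ge1+1/\dim M_h>1$. Hence $M=0$, which means that $\varphi$ kills $N$ and is surjective.
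\end{proof}

\section{Collapsing levels for $W$-algebras}\label{sec:collapsing}

We grade $\W^k(\g,f)$ by conformal weight, using the Dynkin grading of $\g$. Any other good grading with $\g^\natural$ in degree zero would serve equally well. Two standard facts, valid for every $k$, place us in the setting of Theorem \ref{Th:main}.
\begin{itemize}
\item The vertex algebra $\W^k(\g,f)$ is $\frac12\Z_{\ge0}$-graded, with finite-dimensional components and with $\C\vac$ in degree zero. The homomorphism $V^{k^\natural}(\g^\natural)\to\W^k(\g,f)$ preserves degrees \cite{KW04}.
\item The reduction $H^0_{DS,f}(L_k(\g))$ is a graded quotient of $\W^k(\g,f)$. It is nonzero exactly when $f\in X_{L_k(\g)}$ \cite{Ara15}.
\end{itemize}

\begin{Th}\label{Th:collapsing}
Let $k\in\C$ and $f\in X_{L_k(\g)}$, and put $H=H^0_{DS,f}(L_k(\g))$. If
\[
\liminf_{q\uparrow1}\frac{\ch_H(q)}{\ch_{L_{k^\natural}(\g^\natural)}(q)}\le1,
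\]
then $k$ is collapsing, and $L_{k^\natural}(\g^\natural)\cong H\cong\W_k(\g,f)$.
\end{Th}

\begin{proof}
Apply Theorem \ref{Th:main} to the composition $V^{k^\natural}(\g^\natural)\to\W^k(\g,f)\to H$. It induces an isomorphism $L_{k^\natural}(\g^\natural)\cong H$. In particular $H$ is a simple graded quotient of $\W^k(\g,f)$, so it is $\W_k(\g,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:intro}]
The normalising factors $q^{-c/24}$ tend to $1$ as $\tau\downarrow0$. So the ratio in Theorem \ref{Th:collapsing} tends to $1$, and that theorem applies.
\end{proof}

\section{Finite extensions of admissible affine vertex algebras}\label{sec:finite}

In this section $k$ is an admissible level for the simple Lie algebra $\g$. We take $V=V^k(\g)$ and $\LL=V/N=L_k(\g)$, and denote by $\omega$ the Sugawara vector of $V$.

Let $W$ be a conformal vertex algebra with conformal vector $\omega_W$ and Virasoro modes $L_m$. We assume that $W$ is \emph{conical}: the eigenvalues of $L_0$ define a grading in the sense of Section \ref{sec:affine}, and $W_0=\C\vac$. It is \emph{self-dual} if it is isomorphic to its contragredient module. A homomorphism $\varphi\colon V\to W$ is \emph{conformal} if $\varphi(\omega)=\omega_W$. A conformal embedding $\LL\hookrightarrow W$ is a \emph{finite extension} if $W$ is a finite direct sum of irreducible $\LL$-modules.

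\begin{Th}\label{Th:finite}
Let $\varphi\colon V\to W$ be a vertex algebra homomorphism with $\varphi(\omega)\in W_2$ and $L_1\varphi(\omega)=0$. Put $R=\liminf_{q\uparrow1}\ch_W(q)/\ch_\LL(q)$.
\begin{enumerate}
\item If $R\le1$, then $\varphi$ induces an isomorphism $\LL\cong W$.
\item If $R<\infty$ and $W$ is self-dual, then $\varphi$ induces a finite extension $\LL\hookrightarrow W$.
\end{enumerate}
\end{Th}

\begin{Rem}
This contains \cite[Theorem 3.10]{AvEM}, where $W$ is a quotient of a conformal vertex algebra $\widetilde W$ and the hypotheses bear on $\widetilde W$. Indeed $\ch_W\le\ch_{\widetilde W}$, so $\chi_{\widetilde W}\sim\chi_\LL$ gives $R\le1$. For the finite extension, it is assumed there that $\chi_{\widetilde W}(\tau)\sim\mathbf A\,e^{\pi\mathrm i\mathbf g/12\tau}$, where $\mathbf g$ is the asymptotic growth of $\LL$. The character $\chi_\LL$ is a modular function \cite{KW88}, and so has the same form with a nonzero constant. Hence $R<\infty$.
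\end{Rem}

The first half of the next lemma is the usual coset construction \cite{FZ}, \cite[Theorem 3.11.12]{LL}. We include its short proof.

\begin{Lem}\label{Lem:conformal}
In the setting of Theorem \ref{Th:finite}, the map $\varphi$ preserves degrees. If $R<\infty$, it is conformal.
\end{Lem}

\begin{proof}
Put $\sigma=\varphi(\omega)$, $S_m=\sigma_{(m+1)}$ and $\omega'=\omega_W-\sigma$, and let $T=L_{-1}$. We have $L_1\sigma=0$, $L_2\sigma\in\C\vac$, and $L_m\sigma=0$ for $m>2$. Skew-symmetry therefore gives
\[
S_{-1}\omega_W=-L_{-1}\sigma+TL_0\sigma=T\sigma=S_{-1}\sigma .
\]
So $S_{-1}\omega'=0$, and $S_{-1}x_j\omega'=-jx_{j-1}\omega'$ for $x\in\g$. Since $x_j\omega'=0$ for large $j$, descending induction shows that $\g[t]\omega'=0$. Thus $L_0-S_0=\omega'_{(1)}$ commutes with $\widehat\g$. It follows that $[L_0,x_j]=-jx_j$, so $\varphi$ preserves degrees.

Suppose that $\omega'\ne0$. A vector killed by $T$ has a constant, hence central, field and so has degree zero. Therefore the vectors $T^i\omega'\in W_{i+2}$, $i\ge0$, are all nonzero. They are killed by $\g[t]$, because $[T,x_j]=-jx_{j-1}$. Each of them thus generates a nonzero quotient of $V$, shifted in degree by $i+2$, on which $L_0-S_0$ acts by $i+2$. The sum of these submodules is direct, whence $\ch_W\ge(q^2+q^3+\cdots)\ch_\LL$ and $R=\infty$.
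\end{proof}

For part (2) we need three published results. Let $\circ$ denote the dot action, and let $L(\mu)$ be the irreducible module of highest weight $\mu$. The $\delta$-component of a weight records minus the degree. By admissibility, $k\Lambda_0$ is regular dominant, and the simple roots of its integral root system are those of $\g$ together with one further root $\gamma$. Put $\lambda=r_\gamma\circ k\Lambda_0$.
\begin{itemize}
\item[(a)] The submodule $N$ is generated by a singular vector $v$ of weight $\lambda$ \cite{KW88}. We denote its degree by $n>0$.
\item[(b)] At a non-critical level, if $L(\mu)$ is a subquotient of a module of highest weight $\nu$, then $\mu$ is reached from $\nu$ by finitely many steps $\xi\mapsto r_\beta\circ\xi$, in which $\beta$ is a positive real root and $\langle\xi+\widehat\rho,\beta^\vee\rangle\in\Z_{>0}$ \cite{KK}.
\item[(c)] Every $\LL$-module in the category $\mathcal O$ is a direct sum of irreducible modules, and there are only finitely many of these up to isomorphism \cite{Ara16}.
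\end{itemize}
Take $\mu=\lambda$ in (b). The only positive real root $\beta$ with $\langle\lambda+\widehat\rho,\beta^\vee\rangle\in\Z_{<0}$ is $\gamma$, and there is no such root for $k\Lambda_0$. So $\nu=\lambda$ or $\nu=k\Lambda_0$. In particular:
\begin{itemize}
\item[(b$'$)] A highest weight module having $L(\lambda)$ as a subquotient is generated in degree $0$ or $n$.
\end{itemize}

The next lemma is \cite[Theorem 3.5]{AvEM}. As in that paper, the obstruction comes from the Casimir operator. In place of projective covers we differentiate with respect to the level, in the spirit of Jantzen \cite{Jan}.

\begin{Lem}\label{Lem:factor}
If $W$ is self-dual and $\varphi\colon V\to W$ is conformal, then $\varphi(N)=0$.
\end{Lem}

\begin{proof}
Self-duality gives a non-degenerate bilinear form on $W$ for which distinct degrees are orthogonal, $(\vac,\vac)=1$, and $(x_ja,b)=-(a,x_{-j}b)$. For each level $\ell$, the module $V^\ell(\g)$ carries a unique, possibly degenerate, form $B$ with these three properties. At $\ell=k$ we thus have $B(a,b)=(\varphi(a),\varphi(b))$.

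Identify every $V^\ell(\g)$ with $U(t^{-1}\g[t^{-1}])$. Then $x_j$ is independent of $\ell$ for $j\le0$, while $B$ and the $x_j$ with $j>0$ depend polynomially on $\ell$. A dot will denote the derivative at $\ell=k$. In the sums below, $x$ runs over an orthonormal basis of $\g$ and $j$ over the positive integers. The Sugawara formula reads
\begin{equation}\label{eq:sugawara}
2(\ell+h^\vee)L_0=\sum_xx_0x_0+2\sum_{x,j}x_{-j}x_j .
\end{equation}
Differentiate \eqref{eq:sugawara} in degree $n$, and also the identity $B(x_jv,b)=-B(v,x_{-j}b)$ for $j>0$. Since $x_jv=0$ at $\ell=k$, we get
\begin{equation}\label{eq:derivatives}
\sum_{x,j}x_{-j}\dot x_jv=nv,\qquad B(\dot x_jv,b)=-\dot B(v,x_{-j}b).
\end{equation}

Suppose that $\varphi(v)\ne0$. By (a), $N_n=U(\g)v$ is an irreducible $\g$-module. As $\ker\varphi\subset N$, the map $\varphi$ is injective on $V_n$. Hence the $\g$-map $W_n\to V_n^*$, $w\mapsto(w,\varphi(\cdot))$, is surjective. By Weyl's theorem, the $\g$-map $N_n\to V_n^*$, $a\mapsto\dot B(a,\cdot)$, lifts to a $\g$-map $N_n\to W_n$. The image $w$ of $v$ satisfies
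\begin{equation}\label{eq:w}
(w,\varphi(b))=\dot B(v,b)\quad(b\in V_n),\qquad\sum_{x,j}x_{-j}x_jw=0 .
\end{equation}
For the second equality, note that \eqref{eq:sugawara} holds on $W$ with $\ell=k$, because $\varphi$ is conformal. The operators $L_0$ and $\sum_xx_0x_0$ act on $w$ by the same scalars as on the singular vector $v$, so the last sum in \eqref{eq:sugawara} kills $w$.

Put $y_{x,j}=\varphi(\dot x_jv)-x_jw\in W_{n-j}$. By \eqref{eq:derivatives} and \eqref{eq:w}, these vectors lie in the graded submodule $P=\{y\in W\colon(y,\varphi(V))=0\}$, and
\[
\sum_{x,j}x_{-j}\,y_{x,j}=n\,\varphi(v).
\]
So $\varphi(v)$ belongs to the submodule $Q$ generated by $\bigoplus_{d<n}P_d$, and $L(\lambda)$ is a subquotient of $Q$. On the other hand, $\bigoplus_{d<n}P_d$ is a finite-dimensional graded $\g[t]$-module, and $P_0=0$. Hence $Q$ has a finite filtration whose quotients are highest weight modules generated in degrees strictly between $0$ and $n$. This contradicts (b$'$). Therefore $\varphi(v)=0$, and $\varphi(N)=0$ by (a).
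\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:finite}]
Part (1) follows from Lemma \ref{Lem:conformal} and Theorem \ref{Th:main}.

In part (2), Lemmas \ref{Lem:conformal} and \ref{Lem:factor} show that $\varphi$ induces a conformal embedding $\LL\hookrightarrow W$. Every finitely generated $\widehat\g$-submodule of $W$ lies in $\mathcal O$. By (c), $W$ is therefore a direct sum of irreducible modules belonging to finitely many isomorphism classes. Since the embedding is conformal, all summands in a given class have the same lowest degree. The components of $W$ are finite-dimensional, so each class occurs finitely many times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} D.~Adamovi\'c, T.~Arakawa, T.~Creutzig, A.~R.~Linshaw, A.~Moreau, P.~M\"oseneder Frajria and P.~Papi.
$W$-algebras as conformal extensions of affine VOAs. arXiv:2508.18889.

\bibitem{AKMPP} D.~Adamovi\'c, V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi and O.~Per\v se.
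Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: structural results. \emph{J. Algebra}, 500:117--152, 2018.

\bibitem{AMP} D.~Adamovi\'c, P.~M\"oseneder Frajria and P.~Papi.
New approaches for studying conformal embeddings and collapsing levels for $W$-algebras. arXiv:2203.08497.

\bibitem{Ara15} T.~Arakawa.
Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras. \emph{Int. Math. Res. Not.}, 2015(22):11605--11666, 2015.

\bibitem{Ara16} T.~Arakawa.
Rationality of admissible affine vertex algebras in the category $\mathcal O$. \emph{Duke Math. J.}, 165(1):67--93, 2016.

\bibitem{AvEM} T.~Arakawa, J.~van Ekeren and A.~Moreau.
Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras. \emph{Forum Math. Sigma}, 12:e95, 2024. arXiv:2102.13462.

\bibitem{AF} T.~Arakawa and P.~Fiebig.
On the restricted Verma modules at the critical level. \emph{Trans. Amer. Math. Soc.}, 364(9):4683--4712, 2012.

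\bibitem{DGRZ} C.~Dong, X.~Gao, L.~Ren and Y.~Zhu.
Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras. arXiv:2612.50767.

\bibitem{DJX} C.~Dong, X.~Jiao and F.~Xu.
Quantum dimensions and quantum Galois theory. \emph{Trans. Amer. Math. Soc.}, 365(12):6441--6469, 2013.

\bibitem{FF} B.~Feigin and E.~Frenkel.
Quantization of the Drinfeld--Sokolov reduction. \emph{Phys. Lett. B}, 246(1-2):75--81, 1990.

\bibitem{FZ} I.~B.~Frenkel and Y.~Zhu.
Vertex operator algebras associated to representations of affine and Virasoro algebras. \emph{Duke Math. J.}, 66(1):123--168, 1992.

\bibitem{Jan} J.~C.~Jantzen.
\emph{Moduln mit einem h\"ochsten Gewicht}. Lecture Notes in Mathematics 750, Springer, 1979.

\bibitem{KK} V.~G.~Kac and D.~A.~Kazhdan.
Structure of representations with highest weight of infinite-dimensional Lie algebras. \emph{Adv. in Math.}, 34(1):97--108, 1979.

\bibitem{KRW} V.~G.~Kac, S.-S.~Roan and M.~Wakimoto.
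Quantum reduction for affine superalgebras. \emph{Comm. Math. Phys.}, 241(2-3):307--342, 2003.

\bibitem{KW88} V.~G.~Kac and M.~Wakimoto.
Modular invariant representations of infinite-dimensional Lie algebras and superalgebras. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 85(14):4956--4960, 1988.

\bibitem{KW04} V.~G.~Kac and M.~Wakimoto.
Quantum reduction and representation theory of superconformal algebras. \emph{Adv. Math.}, 185(2):400--458, 2004.

\bibitem{LL} J.~Lepowsky and H.~Li.
\emph{Introduction to vertex operator algebras and their representations}. Progress in Mathematics 227, Birkh\"auser, 2004.

\bibitem{TK} A.~Tsuchiya and Y.~Kanie.
Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group. \emph{Adv. Stud. Pure Math.}, 16:297--372, 1988.

\end{thebibliography}

\end{document}
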